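# Eternal vertex cover and m-eternal domination are EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the two standard graph protection games in which all guards may move. Deciding whether k guards suffice is EXPTIME-complete, both for eternal vertex cover and for m-eternal domination. The best previous lower bound for either problem was NP-hardness. We also show that a winning attacker may need exponentially many attacks. The EXPTIME-hardness proofs reduce from the Lock & Key games of Avni, Ghorpade and Guha. A short second application shows that two-player reachability switching games are EXPTIME-complete.

## 1. Introduction

A defender places k guards on the vertices of a finite simple undirected graph G. In each round an attacker, who sees the guards, makes an attack. Each guard may then stay where it is or move along one edge.

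- In **m-eternal domination** [11], a vertex is attacked, and some guard must end the round on it.
- In **eternal vertex cover** [12], an edge is attacked, and some guard must cross it.

The least number of guards that can answer attacks forever is denoted by $\gamma_m^\infty(G)$ in the first game and by $\mathrm{evc}(G)$ in the second.

### Previous results

Deciding $\gamma_m^\infty(G)\le k$ is NP-hard, even on bipartite graphs of diameter four [6], and lies in EXPTIME. Whether it lies in PSPACE has been an open question [13, 4]. Blažej, Křišťan and Valla [5], following [13], ask how many attacks a winning attacker needs. They prove that n attacks suffice on n-vertex trees and ask whether any graph needs more.

Deciding $\mathrm{evc}(G)\le k$ is NP-hard and fixed-parameter tractable in k [9]. It remains NP-hard on bipartite graphs [14]. Misra, Ordyniak, Paesani and Rychlicki [15] record in September 2026 that its exact complexity is open.

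For the different model in which only one guard moves, Virgile [16] proved EXPTIME-completeness of eternal domination when the initial position is prescribed or the graph is directed. Bagan et al. [3] proved that it is PSPACE-hard to determine how quickly a prescribed dominating set can be defeated.

### New results

**Theorem 1.** Given an undirected graph G and an integer k, deciding $\gamma_m^\infty(G)\le k$ is EXPTIME-complete, and so is deciding $\mathrm{evc}(G)\le k$. Both statements hold whether or not guards may share a vertex.

Eternal vertex cover is often quoted as belonging to PSPACE, with reference to [9] (see, for example, [15]). By Theorem 1, that bound cannot hold for the game as defined here and in [15] unless PSPACE = EXPTIME.

**Theorem 2.** There is an $\varepsilon>0$ for which the following hold unconditionally, where $n=|V(G)|$.

1. No deterministic algorithm decides $\gamma_m^\infty(G)\le k$ in time $O(2^{\varepsilon n})$. None decides $\mathrm{evc}(G)\le k$ in time $2^{\varepsilon k}n^{O(1)}$.
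2. There are arbitrarily large instances with $k<\gamma_m^\infty(G)$ in which k guards can survive $2^{\varepsilon n}$ attacks. There are instances with $k<\mathrm{evc}(G)$, k arbitrarily large and $n=O(k^2)$, in which k guards can survive $2^{\varepsilon k}$ attacks.

Part 2 answers the question of [5]. For m-eternal domination, both parts are optimal up to the constant in the exponent.

### Method

Avni, Ghorpade and Guha [2] introduced Lock & Key games and proposed them as a framework for lower bounds. They store the state of the locks in the control of pawns, using gadgets in which a player who tampers with that state loses. We take these games as the starting problem of our reductions.

Three obstacles arise in the guard games. Every guard move can be undone, the defender chooses the initial position, and the attacker may strike any part of any gadget at any time. Section 3 removes the first two by turning a Lock & Key game into a symmetric consistency problem with no initial state. Sections 4 and 5 realise that problem with guards. Section 7 gives the application to switching games.

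## 2. Conventions and the upper bound

A *configuration* is a multiset of k vertices. An attack on an occupied vertex is answered by standing still. An attack on an edge with both ends occupied is answered by a swap. We ignore such attacks.

A *winning family* is a nonempty set $\mathcal W$ of configurations such that every attack on a member of $\mathcal W$ has a response in $\mathcal W$. The defender wins exactly when a winning family exists. Every member of a winning family occupies a dominating set in the first game, and a vertex cover in the second.

We may assume $k\le n$, so there are at most $4^n$ configurations. Whether one configuration answers a given attack on another is a bipartite matching problem. Repeatedly deleting configurations that have an unanswerable attack therefore decides either game in time $2^{O(n)}$. This standard argument (compare [9]) also shows that a winning attacker needs at most $4^n$ attacks.

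Our defending strategies never put two guards on a vertex, while our converse arguments allow the defender to do so. The reductions therefore cover both conventions. In the converse arguments we may assume exactly k guards, since extra guards can stand still.

## 3. From locks and keys to relays

A **Lock & Key game** is played by moving a token on a directed graph whose vertices are divided between Players 1 and 2. There is a set of locks, each open or closed and each with its own key. Edges are labelled with sets of locks and keys. An edge may be crossed only if all its locks are open, and crossing it toggles every lock whose key it carries.

A *position* consists of a vertex and the states of the locks. Player 1 wins a play exactly when it visits a target vertex. We use the following result.

**Theorem A** ([2, Section 3.2]). Deciding whether Player 1 wins a Lock & Key game from a given position is EXPTIME-complete.

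### 3.1 Removing the initial position

Let $R$ be a ternary relation on $\{0,1\}^q$. Call $S\subseteq\{0,1\}^q$ *closed* if it is nonempty and every $c\in S$ has $c_0,c_1\in S$ with $R(c,c_0,c_1)$.

**Lemma 3.** From a Lock & Key game and a position $g^*$, one can compute in polynomial time a circuit for a relation $R$ that has a closed set if and only if Player 1 wins from $g^*$.

*Proof.* Let $B$ be the number of positions. If Player 1 wins from a position, he can do so within $B$ moves. For a position $g$, let $g_1,\dots,g_d$ be its legal successors in a fixed order, where $d=d(g)$.

A *state* is a triple $(g,\tau,t)$, written in binary, with $0\le\tau\le B$ and $1\le t\le\max(1,d(g))$. Put $c^*=(g^*,B,1)$. The relation $R$ consists of the following triples $(c,c_0,c_1)$, where $c=(g,\tau,t)$.

1. If $g$ is at a target, then $c_0=c_1=c^*$.
2. If $g$ is a non-target position of Player 1 and $\tau>0$, then $c_0=c_1=(g_j,\tau-1,1)$, for any $1\le j\le d$.
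3. If $g$ is a non-target position of Player 2, $\tau>0$ and $d\ge1$, then $c_0=(g_t,\tau-1,1)$. Here $c_1=(g,\tau,t+1)$ if $t<d$, and $c_1=c_0$ if $t=d$.

States have polynomial length and $R$ is decidable in polynomial time, which gives the circuit.

Suppose Player 1 wins from $g^*$. Consider the states $(g,\tau,t)$ such that he can force a target from $g$ within $\tau$ moves. This set contains $c^*$ and is closed.

Conversely, let $S$ be closed. Passing from $c$ to $c_0$ decreases $\tau$ until rule 1 applies, so $c^*\in S$. We show by induction on $\tau$ that Player 1 wins from $g$ whenever $(g,\tau,1)\in S$. This is immediate under rules 1 and 2. Under rule 3, $S$ contains $(g,\tau,t)$ for every $t\le d$. It therefore contains every $(g_t,\tau-1,1)$, and the induction hypothesis applies to all successors. Hence Player 1 wins from $g^*$. ∎

### 3.2 Making the game symmetric

A **relay system** of width $m\ge1$ has four *stations* $1,2,3,4$. Each pair $\{i,j\}$ has a *register* $X_{ij}=X_{ji}$ of $m$ Boolean variables, and the six registers are disjoint. Station $i$ has a CNF formula $\varphi_i$ with nonempty clauses. Its variable set $V_i$ consists of its three registers and some private variables. Thus $V_i\cap V_j=X_{ij}$. We write literals as "$x=\beta$", with $\beta\in\{0,1\}$.

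A **relay** consists of a nonempty set $M_i$ of models of $\varphi_i$ for each station, such that

> for all $i\ne j$ and $a\in M_i$, some $b\in M_j$ agrees with $a$ on $X_{ij}$.

This is the familiar notion of pairwise consistency, applied to four succinctly described relations. A relay is *flexible* if, for every $i$, every register variable in $V_i$ takes both values in $M_i$.

**Lemma 4.** From a circuit of size $\Lambda\ge q$ for $R$, one can compute in polynomial time a relay system of size $O(\Lambda)$ such that:

- if $R$ has a closed set, the system has a flexible relay;
- if the system has a relay, $R$ has a closed set.

*Proof.* A *message* on $X_{ij}$ is a pair $(c,h)$ with $c\in\{0,1\}^q$ and *recipient* $h\in\{i,j\}$. Write it as a word $w$ of $q+1$ bits, and encode it either by $w0$ or by the bitwise complement of $w0$. So $m=q+2$, and every register value encodes exactly one message.

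The formula $\varphi_i$ expresses that the other stations can be named $p,j,l$, with $j<l$, so that the messages on $X_{ip},X_{ij},X_{il}$ are

$$(c,i),\quad(c_0,j),\quad(c_1,l),\qquad\text{with }R(c,c_0,c_1).\tag{1}$$

This condition has a circuit of size $O(\Lambda)$. The Tseitin transformation turns it into a CNF formula of size $O(\Lambda)$, with private variables for the gates.

Suppose there is a relay, and let $S$ be the set of strings $c$ occurring in its messages. By the relay property, any message $(c,h)$ that occurs also occurs in a model in $M_h$. There it is the unique message with recipient $h$. So (1) gives $c_0,c_1\in S$ with $R(c,c_0,c_1)$, and $S$ is closed.

Conversely, let $S$ be closed, and fix suitable $c_0,c_1\in S$ for each $c\in S$. Form a digraph on the nodes $(p,i,c)$, where $p\ne i$ are stations and $c\in S$. If $j<l$ are the remaining stations, this node has arcs to $(i,j,c_0)$ and $(i,l,c_1)$. We say that the node lies at station $i$ and carries the messages (1). The two ends of an arc carry the same message on their common register.

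Take a strongly connected component $\mathcal C$ with no outgoing arcs. Every node $(p,i,c)$ of $\mathcal C$ has both its successors in $\mathcal C$, so it also has a predecessor in $\mathcal C$. The predecessor lies at $p$, and the successors lie at $j$ and $l$. Thus every node of $\mathcal C$ is matched within $\mathcal C$ at all three other stations.

Let $M_i$ consist of all models of $\varphi_i$ whose messages are those of a node of $\mathcal C$ at station $i$. These sets form a relay. It is flexible because both encodings of every message are allowed. ∎

## 4. m-Eternal domination

**Proposition 5.** From a relay system of size $\Lambda$, one can compute in polynomial time a graph $G$ with $O(\Lambda)$ vertices and an integer $k$ such that $\gamma_m^\infty(G)\le k$ if and only if a relay exists.

### Construction

Add to $\varphi_i$ the clause $(x=0)\lor(x=1)$ for every $x\in V_i$. This does not change its models. The graph has the following disjoint *zones*:

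- a hub $\{z\}$;
- for every variable $x$, a path $x^0x^*x^1$, all three vertices of which are adjacent to $z$;
- for every station $i$, an edge $Y_i=\{y_i,y_i'\}$, with $y_i$ adjacent to $z$.

Each zone gets three new *sentinels*, each adjacent to exactly the vertices of that zone. Each clause of $\varphi_i$ gets a new vertex, adjacent to $y_i'$ and to $x^\beta$ for every literal $x=\beta$ of the clause. There are no other edges.

Let $N$ be the number of zones, and put $k=N+1$.

### A winning family gives a relay

Let $\mathcal W$ be a winning family. In each member, a zone and its sentinels together hold at least one guard, and at least three if the zone is empty. Since $k=N+1$, no zone is empty. Consequently, if a sentinel is occupied, the remaining guards stand one in each zone.

Fix a sentinel $\sigma_i$ of each $Y_i$. Say that $D\in\mathcal W$ is *at station $i$* if it occupies $\sigma_i$ and $y_i$. Then $y_i'$ and all clause vertices are vacant. So every clause of $\varphi_i$ has a literal $x=\beta$ with $x^\beta$ occupied. Because of the added clauses, $D$ defines an assignment $a$ on all of $V_i$, with guards on the vertices $x^{a(x)}$. This assignment is a model of $\varphi_i$. Let $M_i$ be the set of models obtained in this way.

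Suppose that $D\in\mathcal W$ occupies $\sigma_i$. Attack $\sigma_j$, where $j\ne i$, and let $D'\in\mathcal W$ be a response. The only guard in $Y_j$ must move to $\sigma_j$, so another guard must enter $Y_j$. The only outside neighbour of $Y_j$ occupied in $D$ is $z$. Hence the guard on $z$ moves to $y_j$, and $D'$ is at station $j$. Since the attacker can force any $\sigma_i$ to be occupied, all four sets $M_j$ are nonempty.

The only outside neighbour of a variable zone occupied in $D$ is also $z$, and its guard has gone to $y_j$. So every variable zone keeps its own guard. That guard cannot pass between $x^0$ and $x^1$ in one step. If $D$ is at station $i$, the models of $D$ and $D'$ therefore agree on $X_{ij}$. Thus $(M_i)$ is a relay.

### A relay gives a winning family

For $a\in M_i$ define

$$B(i,a)=\{z,y_i\}\cup\{y_j':j\ne i\}\cup\{x^{a(x)}:x\in V_i\}\cup\{x^*:x\notin V_i\}.$$

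Let $O_j$ consist of the sentinels of $Y_j$ and the clause vertices of $\varphi_j$. Every vertex of $O_j$ is adjacent to $y_j'$. Let $\mathcal W$ consist of the sets

$$B(i,a)\cup\{e\},\qquad a\in M_i,\quad e\notin B(i,a)\cup\bigcup_{j\ne i}O_j.$$

The set $T=B(i,a)\setminus\{y_j':j\ne i\}$ is connected through $z$. Every permitted vertex $e$ has a neighbour in $T$. For a clause vertex of $\varphi_i$, this holds because $a$ is a model.

Suppose a vacant vertex $v$ is attacked.

**Case 1: $v\notin\bigcup_{j\ne i}O_j$.** Shift the guards along a path from $e$ to $v$ whose interior lies in $T$, as in [11]. The result is $B(i,a)\cup\{v\}\in\mathcal W$.

**Case 2: $v\in O_j$ with $j\ne i$.** Choose $b\in M_j$ agreeing with $a$ on $X_{ij}$. Plan the moves

$$y_j'\to v,\qquad z\to y_j,\qquad y_i\to y_i',$$

and send each variable guard of $B(i,a)$ to its place in $B(j,b)$. This is legal: for $x\in X_{ij}$ the guard stays, and otherwise its old or its new place is $x^*$.

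It remains to refill $z$. If $e$ is adjacent to $z$, move its guard there. Otherwise either $e\in O_i\cup\{y_i'\}$, or $e$ is a sentinel of a variable zone. Let $Q$ be $Y_i$ or that variable zone, respectively. The guard on $e$ takes the planned new place in $Q$, which is equal or adjacent to $e$. The guard originally assigned to that place moves to $z$ instead.

The result is $B(j,b)\cup\{v\}\in\mathcal W$. This proves Proposition 5. ∎

## 5. Eternal vertex cover

Here a different mechanism is needed. An attack will force a whole group of guards to leave a station at once, using every available exit. Each register bit acts as a lock that lets its guard through only if the bit has the same value on both sides.

**Proposition 6.** From a relay system of size $\Lambda$, one can compute in polynomial time a graph $G$ with $O(\Lambda^2)$ vertices and an integer $k=O(\Lambda)$ such that:

- if a flexible relay exists, then $\mathrm{evc}(G)\le k$;
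- if $\mathrm{evc}(G)\le k$, then a relay exists.

### 5.1 Construction

Add to each $V_i$ a set $X_{i0}$ of $m$ new private variables that occur in no clause. The variables of $X_{i0}$ and of the three registers of $i$ are the *boundary variables* of $i$. There are $s=4m$ of them.

The graph consists of a *bus* $Z$, which is an independent set of $s$ vertices, and of disjoint *regions*. There is one region for each station, and there are $s+1$ further regions called *depots*.

Region $r$ consists of a *core* $F_r$ and a *reservoir* $I_r$. The reservoir is an independent set of $\alpha_r+s$ vertices, each adjacent to every vertex of $F_r$. The cores and the numbers $\alpha_r$ are as follows.

The core of a depot $r$ is a single vertex $y_r$, and $\alpha_r=1$.

The core of station $i$ is a variant of the textbook vertex cover gadget [10]. It has four parts.

- For every $x\in V_i$, there is a complete bipartite graph $K_{2,2}$ whose *side* $\beta\in\{0,1\}$ is $\{p^i_{x,\beta},\ell^i_{x,\beta}\}$. We call it the *square* of $x$. If $x$ is a boundary variable, $p^i_{x,0}$ and $p^i_{x,1}$ are called *ports*.
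- For every clause of $\varphi_i$, there is a clique with one vertex per literal. The vertex of the literal $x=\beta$ is adjacent to $\ell^i_{x,\beta}$.
- There is an independent set $W_i$ of $m$ vertices, each adjacent to every port of station $i$.
- There is a vertex $y_i$ with no neighbour in $F_i$.

Put $\alpha_i=2|V_i|+(\text{number of clauses of }\varphi_i)+1$.

The only remaining edges are these:

- $p^i_{x,\beta}p^j_{x,\beta}$, for distinct stations $i,j$, all $x\in X_{ij}$ and $\beta\in\{0,1\}$;
- all edges between $Z$ and the ports $p^i_{x,\beta}$ with $x\in X_{i0}$;
- all edges between $Z$ and the reservoirs of the depots.

In every region, the neighbourhood of $y_r$ is exactly $I_r$. Set

$$k=\sum_r|F_r|+2s.$$

The size bounds in Proposition 6 follow directly.

**Lemma 7.** Every independent set in $F_r$ has at most $\alpha_r$ vertices. For a station $i$, the independent sets of size $\alpha_i$ are exactly those obtained from a model $a$ of $\varphi_i$ by taking:

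- the vertex $y_i$;
- side $1-a(x)$ of the square of each variable $x$;
- the vertex of one true literal in each clause clique.

*Proof.* The claim is trivial for depots. Consider an independent set in a station core.

If it meets $W_i$, it contains no port, so it has at most one vertex in each of the $4m$ boundary squares. Its size is then at most $\alpha_i-4m+m<\alpha_i$.

If it avoids $W_i$, its size is at most $\alpha_i$. Equality requires $y_i$, a whole side of each square, and one vertex of each clique. Define $a$ so that the chosen sides are the sides $1-a(x)$. The clique vertex of a literal $x=\beta$ has no neighbour in these sides exactly when $a(x)=\beta$. ∎

A region is **asleep** in a configuration if it has exactly one guard on each core vertex and none in its reservoir. A configuration is **awake at $r$** if:

- no two guards share a vertex;
- $Z$ and $I_r$ are fully occupied, and all regions other than $r$ are asleep;
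- the vacant vertices of $F_r$, called *holes*, form an independent set of size $\alpha_r$.

Such a configuration has exactly $k$ guards and is a vertex cover. If $r$ is a station $i$, Lemma 7 associates with it a model $a$ of $\varphi_i$. The occupied ports of $i$ are then exactly the $s$ ports $p^i_{x,a(x)}$.

### 5.2 A winning family gives a relay

Let $\mathcal W$ be a winning family, and consider any member. It occupies a vertex cover, so in each region the core or the reservoir is fully occupied. If $I_r$ is fully occupied, Lemma 7 shows that region $r$ holds at least

$$|I_r|+|F_r|-\alpha_r=|F_r|+s\tag{2}$$

guards. So the *surplus* of region $r$, meaning its number of guards minus $|F_r|$, is always nonnegative. A region with surplus zero is asleep.

If a bus vertex were vacant, all depot reservoirs would be full. The total surplus would then be at least $s(s+1)>2s$, which is impossible. Hence $Z$ is fully occupied, and the total surplus is at most $s$. In particular, at least one of the $s+1$ depots is asleep.

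**Claim.** Let region $r$ be asleep in $D\in\mathcal W$, and attack an edge $y_rv$ with $v\in I_r$. Every response $D'\in\mathcal W$ is awake at $r$.

*Proof.* The only guard on $y_r$ must move to $v$. No guard can replace it, because all neighbours of $y_r$ were vacant. Since $D'$ is a vertex cover, it fully occupies $I_r$. By (2), region $r$ takes the whole surplus $s$. So (2) is tight, the bus holds exactly $s$ guards, and every other region has surplus zero. This says that $D'$ is awake at $r$. ∎

Let $M_i$ be the set of models of those members of $\mathcal W$ that are awake at station $i$. It is nonempty: apply the Claim first to a sleeping depot and then to station $i$.

Let $D\in\mathcal W$ be awake at $i$ with model $a$, and let $j\ne i$ be a station. By the Claim, a single move leads to some $D'\in\mathcal W$ that is awake at $j$, with model $b$, say. In this move the number of guards in region $i$ falls by $s$.

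Only the ports of region $i$ have neighbours outside it, and they hold exactly $s$ guards in $D$. So **every** guard on these ports leaves the region. For $x\in X_{ij}$, the only outside neighbour of $p^i_{x,a(x)}$ is $p^j_{x,a(x)}$. That port is therefore occupied in $D'$, which means $b(x)=a(x)$.

Hence $(M_i)$, with the added variables discarded, is a relay.

### 5.3 A flexible relay gives a winning family

Take a flexible relay, and extend its models in all possible ways to the sets $X_{i0}$. Every boundary variable of $i$ now takes both values in $M_i$. Let $\mathcal W$ consist of all configurations awake at a depot, and all configurations awake at a station $i$ with model in $M_i$.

For $D\in\mathcal W$ awake at $r$, define its *gates* to be the occupied ports of $r$ if $r$ is a station, and the vertices of $Z$ if $r$ is a depot. There are $s$ gates and $\alpha_r$ holes, and each of them is adjacent to all of $I_r$.

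Let $D,D'\in\mathcal W$ be awake at distinct regions $r,r'$. Call them *compatible* if one of these regions is a depot, or if both are stations and the two models agree on $X_{rr'}$. For every $D$ and every $r'\ne r$, a compatible $D'$ exists.

**Lemma 8.** If $D$ and $D'$ are compatible, there are $s$ vertex-disjoint paths, possibly of length zero, from the gates of $D$ to the gates of $D'$. All their vertices are occupied in both configurations, and they meet the regions $r$ and $r'$ only in gates.

*Proof.* Between two depots, use the vertices of $Z$ as paths of length zero.

Between stations $i$ and $j$, with models $a$ and $b$, use the following paths.

- Use the $m$ edges $p^i_{x,a(x)}\,p^j_{x,a(x)}$ with $x\in X_{ij}$.
- For each of the two other stations $l$, use $m$ paths
$$p^i_{x,a(x)},\ \ p^l_{x,a(x)},\ \ w,\ \ p^l_{x',b(x')},\ \ p^j_{x',b(x')},$$
taking each $x\in X_{il}$, each $w\in W_l$ and each $x'\in X_{lj}$ once.
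- Use $m$ paths $p^i_{x,a(x)},\ z,\ p^j_{x',b(x')}$, taking each $x\in X_{i0}$ and each $x'\in X_{j0}$ once, with distinct $z\in Z$.

From station $i$ to a depot, join the $m$ occupied ports of $X_{i0}$ directly to distinct bus vertices. For each of the three other stations $l$, add $m$ paths
$$p^i_{x,a(x)},\ \ p^l_{x,a(x)},\ \ w,\ \ p^l_{x',0},\ \ z,$$
taking each $x\in X_{il}$, each $w\in W_l$ and each $x'\in X_{l0}$ once. These paths end at the remaining $3m$ bus vertices.

From a depot to a station, reverse these paths. ∎

The paths give a one-round move from $D$ to $D'$, which we call a **transfer**. The following happen simultaneously.

1. The guards of $I_r$ move to the holes and gates of $D$, by an arbitrary bijection.
2. On each path, every guard except the last advances one step.
3. The guards standing on the holes and gates of $D'$ move to $I_{r'}$, by an arbitrary bijection.

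All other guards stay where they are.

Now let $D\in\mathcal W$ be awake at $r$, and let an edge $uv$ be attacked, with $u$ occupied and $v$ vacant. Either $v$ lies in the reservoir of another region, or $v$ is a hole. The following cases are exhaustive.

**Case 1: $v\in I_{r'}$ with $r'\ne r$.** Transfer to a compatible $D'$ awake at $r'$. If $u$ is a hole or gate of $D'$, choose the bijection in step 3 so that it sends $u$ to $v$. This is always the situation when $r'$ is a depot.

Otherwise $u\in F_{r'}$, and its guard does not take part in the transfer. The holes of $D'$ form a maximum independent set of $F_{r'}$, so $u$ is adjacent to one of them, say $h$. Choose step 3 so that it sends $h$ to $v$, and replace that move by the two moves $h\to u\to v$.

**Case 2: $v$ is a hole, and $u$ lies in region $r$ but is not a gate.** Transfer to a depot other than $r$. If $u\in I_r$, choose step 1 so that it sends $u$ to $v$. Otherwise $u\in F_r$, and its guard does not take part in the transfer. Step 1 contains a move $w\to v$ with $w\in I_r$. Replace it by $w\to u\to v$.

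**Case 3: $v$ is a hole, and $u$ is a gate or lies outside region $r$.** The hole of a depot is adjacent only to its reservoir, so $r$ is a station $i$. Let $a$ be the model of $D$.

If $u$ is a gate, its only vacant neighbours in $F_i$ lie in its own square. If $u$ lies outside the region, then $v$ is a port. In both cases $v$ belongs to the square of a boundary variable $x$.

By flexibility, choose $D'\in\mathcal W$ awake at the same station $i$, with a model $a'$ such that $a'(x)\ne a(x)$. One can move from $D$ to $D'$ in one round as follows.

- In each square where the models differ, the two guards cross to the other side along either perfect matching.
- In each clause clique where the hole changes, the guard on the new hole moves to the old hole.

If $u$ is a gate, choose the matching that contains $uv$.

Otherwise $v=p^i_{x,1-a(x)}$. Put $\bar v=p^i_{x,a(x)}$, and choose the matching that contains $\bar vv$. If $u\in Z$, replace the move $\bar v\to v$ by $\bar v\to u\to v$. The remaining possibility is $u=p^j_{x,1-a(x)}$ for another station $j$. Then replace that move by
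$$\bar v\to p^j_{x,a(x)}\to u\to v.$$
The intermediate vertices are occupied, and their guards have no other move to make.

In every case a guard crosses $uv$ and the new configuration lies in $\mathcal W$. This proves Proposition 6. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 1.** Membership in EXPTIME was shown in Section 2. Given a Lock & Key game, apply Lemmas 3 and 4. If Player 1 wins, the resulting system has a flexible relay. Otherwise it has no relay. Propositions 5 and 6, together with Theorem A, give EXPTIME-hardness. ∎

**Proof of Theorem 2(1).** By the time hierarchy theorem, some language $L$ is decidable in time $2^{O(\nu)}$ but not in time $O(2^\nu)$, where $\nu$ is the input length. Since $\mathrm{DTIME}(2^{O(\nu)})=\mathrm{ASPACE}(\nu)$ [7], a fixed linear-space alternating machine accepts $L$. We may assume that each of its non-halting configurations has two successors.

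The proof of Lemma 3 applies unchanged to the configuration graph of this machine, with the accepting configurations as targets. States have $O(\nu)$ bits. The relation $R$ has a circuit of size $O(\nu)$, since it only needs format checks, cell-by-cell comparisons and a counter decrement.

Proposition 5 therefore yields $n=O(\nu)$, and Proposition 6 yields $k=O(\nu)$ and $n=O(\nu^2)$. For small enough $\varepsilon$, either of the algorithms in the statement would decide $L$ in time $O(2^\nu)$, a contradiction. ∎

**Proof of Theorem 2(2).** On $q$-bit integers, let $R(c,c_0,c_1)$ mean that $c\ge1$ and $c_0=c_1=c-1$. This relation has a circuit of size $O(q)$ and has no closed set. So the $k$ guards lose in both constructions.

Define the *level* of a model of $\varphi_i$ to be the number $c$ in (1). Consider a model of level $c$, where $2\le c\le2^q-2$. For each $j\ne i$, it agrees on $X_{ij}$ with a model of $\varphi_j$. That model has level $c-1$ if the message on $X_{ij}$ has recipient $j$, and level $c+1$ otherwise. Complementing a register, or changing a variable of $X_{i0}$, preserves the level.

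In each round, the strategies of Sections 4 and 5.3 make at most one such change of model. The only exception is a move from a depot to a station, where the model can be chosen freely. Start at level $2^{q-1}$, and return to that level whenever the choice is free. The defender then survives at least $2^{q-1}-2$ attacks.

The first graph has $O(q)$ vertices. The second has $k=\Theta(q)$ and $O(q^2)$ vertices. ∎

## 7. A second application: switching games

In a *reachability switching game*, a token moves on a digraph. Each vertex belongs to Player 1, belongs to Player 2, or is a *switch*. A switch sends the token to its successors in a fixed cyclic order on successive visits. Player 1 wins exactly when the token reaches the target.

This is the two-player version of ARRIVAL. Fearnley, Gairing, Mnich and Savani [8] proved it PSPACE-hard and in EXPTIME. Ani et al. [1] obtained the same bounds for switches with two successors.

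**Theorem 9.** Deciding the winner of a reachability switching game is EXPTIME-complete, even if every switch has two successors.

*Proof.* We reduce from Lock & Key games. As in [2], the gadgets make a deviating player lose. Let $\omega_1$ be the target and let $\omega_2$ be a non-target sink.

A *cell* has switches $\rho,K_1,K_2,L_1,L_2$. For $i=1,2$, it also has a vertex $u_i$ of Player $i$ and a vertex $w_i$ of Player $3-i$. The successors are as follows.

| Vertex | Successors |
|---|---|
| $\rho$ | $u_1$ and $u_2$ alternately |
| $K_i$ | first $w_i$, then $\omega_i$ |
| $L_i$ | first $K_i$, then $\omega_{3-i}$ |
| $u_i$ | $L_i$, or the exit of the cell |
| $w_1$ | $L_1$ or $K_2$ |
| $w_2$ | $L_2$ or $\rho$ |

The cell *favours* Player $i$ if the next successor of $\rho$ is $u_i$. While $K_1,K_2,L_1,L_2$ are unvisited, the cell supports two operations.

*Flip: enter at $\rho$.* The token reaches some $u_i$. If Player $i$ moves to $L_i$, the token continues through $K_i$ to $w_i$, and the opponent wins by returning to $L_i$. Otherwise the token exits, and the cell now favours the other player.

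*Test: enter at $K_1$.* The favoured Player $i$ wins as follows. At $w_{3-i}$, he does not move to $L_{3-i}$. If the opponent moves from $w_i$ to $L_i$, the token visits $K_i$ a second time and reaches $\omega_i$. Otherwise it passes through $\rho$ to $u_i$, and Player $i$ wins by moving to $L_i$.

For each edge $e$ of the Lock & Key game, let $\beta_e$ be the parity of the number of times it has been crossed. Store $\beta_e$ in two cells that favour opposite players and are flipped in series. Either literal of $\beta_e$ can then be tested, with Player 1 winning exactly when it is true.

Any formula in negation normal form over these bits can also be tested: Player 1 chooses at disjunctions, Player 2 chooses at conjunctions, and the literal reached is tested. The state of a lock is a constant plus a sum of bits $\beta_e$ modulo 2. Parity has quadratic-size formulas, so "$e$ is legal" has a polynomial-size formula.

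At a non-target vertex, its owner names an outgoing edge $e$. The opponent has two options.

- Accept. Then $\beta_e$ is flipped and play continues at the head of $e$.
- Challenge. This starts a test that the mover wins exactly when $e$ is legal.

At her own vertices, Player 2 may instead start a test that she wins exactly when no outgoing edge is legal. Target vertices lead to $\omega_1$.

The winner of the Lock & Key game wins this game by following a winning strategy, challenging exactly the illegal moves, and playing inside cells as above. Player 2 uses her extra option when she is stuck. Theorem A gives hardness, and membership is proved in [8]. ∎

## References

1. H. Ani, E. D. Demaine, D. H. Hendrickson, J. Lynch. Trains, games, and complexity: 0/1/2-player motion planning through input/output gadgets. arXiv:2005.03192.
2. G. Avni, P. Ghorpade, S. Guha. A game of pawns. *Logical Methods in Computer Science* 21(2:3), 2025.
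3. G. Bagan, N. Bousquet, N. Oijid, T. Pierron. Fast winning strategies for the attacker in eternal domination. arXiv:2401.10584.
4. V. Blažej, J. M. Křišťan, T. Valla. Computing m-eternal domination number of cactus graphs in linear time. arXiv:2301.05155.
5. V. Blažej, J. M. Křišťan, T. Valla. Efficient attack sequences in m-eternal domination. arXiv:2204.02720.
6. T. Calamoneri, F. Corò, N. Misra, S. G. Nanoti, G. Paesani. m-Eternal domination and variants on some classes of finite and infinite graphs. arXiv:2507.09283.
7. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
8. J. Fearnley, M. Gairing, M. Mnich, R. Savani. Reachability switching games. *Logical Methods in Computer Science* 17(2:10), 2021.
9. F. V. Fomin, S. Gaspers, P. A. Golovach, D. Kratsch, S. Saurabh. Parameterized algorithm for eternal vertex cover. *Information Processing Letters* 110, 702–706, 2010.
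10. M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
11. W. Goddard, S. M. Hedetniemi, S. T. Hedetniemi. Eternal security in graphs. *Journal of Combinatorial Mathematics and Combinatorial Computing* 52, 2005.
12. W. F. Klostermeyer, C. M. Mynhardt. Edge protection in graphs. *Australasian Journal of Combinatorics* 45, 2009.
13. W. F. Klostermeyer, C. M. Mynhardt. Protecting a graph with mobile guards. *Applicable Analysis and Discrete Mathematics* 10, 2016. arXiv:1407.5228.
14. N. Misra, S. G. Nanoti. Eternal vertex cover on bipartite and co-bipartite graphs. arXiv:2201.03820.
15. N. Misra, S. Ordyniak, G. Paesani, M. Rychlicki. Structural parameterizations for eternal vertex cover. arXiv:2609.17891.
16. V. Virgile. *Mobile Guards' Strategies for Graph Surveillance and Protection*. PhD thesis, University of Victoria, 2024.
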